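\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rad}{rad}
\newcommand{\C}{\mathbb C}
\newcommand{\x}{\times}
\newcommand{\ot}{\otimes}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
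\newcommand{\g}{\hat{\mathfrak g}}
\newcommand{\p}{\mathfrak p}
\newcommand{\one}{\mathbf 1}
\newcommand{\WD}{\mathrm{WD}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\Nov}{\mathrm{Nov}}

\title{The Rankin-Selberg $L$-factors for $\SO_{2n+1}\x\GL_r$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We compute, for all $n$ and $r$, the greatest common divisor of the local Rankin-Selberg integrals of generic representations of $\SO_{2n+1}\x\GL_r$ over a $p$-adic field. For holomorphic sections, the order of a pole is the dimension of a cone of homomorphisms with isotropic image between the $L$-parameters. For good sections, this gives the exact ratio between the Rankin-Selberg $L$- and $\epsilon$-factors and those of the Weil-Deligne representation. The ratio is $1$ for every $n$ if $r\le3$, but need not be $1$ if $n\ge2$ and $r\ge4$. We also show that Novodvorsky's $L$-factor for $\GSp_4\x\GL_2$ is the Weil-Deligne one for every central character.
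\end{abstract}
\maketitle

\section{Introduction}
Throughout, $F$ is a $p$-adic field whose residue field has $q$ elements, and $\psi$ is a non-trivial character of $F$. Consider irreducible generic representations $\pi$ of the split group $\SO_{2n+1}(F)$ and $\tau$ of $\GL_r(F)$, with $L$-parameters $\phi_\pi$ (\cite{JS03}, \cite{JS04}) and $\phi_\tau$. Local factors of $\pi\x\tau$ come from three sources:
\begin{itemize}
\item (WD) the Weil-Deligne representation $\phi_\pi\ot\phi_\tau$;
\item (LS) Shahidi's local coefficients (\cite{Sha90});
\item (RS) Soudry's Rankin-Selberg integrals (\cite{Sou93}).
\end{itemize}

The factors (WD) and (LS) agree by \cite{JS04}, and the $\gamma$-factors of (RS) agree with them by \cite{Sou00} and \cite{Kap15}. The $L$-factor of (RS) is a greatest common divisor of integrals. The $\gamma$-factor does not determine it, because poles of the two $L$-factors in the functional equation may cancel. Cheng (\cite{Che21}) asked whether it equals the $L$-factor of (WD), and proved that it does when $n=r=2$, using the isomorphism $\SO_5\cong{\rm PGSp}_4$. Earlier, Kaplan (\cite{Kap13}) had treated tempered representations of $\SO_{2n}\x\GL_r$ under a hypothesis on intertwining operators.

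In this paper we compute the $L$-factor of (RS) in all ranks and for all generic representations. In particular we find exactly when the answer to Cheng's question is affirmative.

\subsection{Main Results}

\subsubsection{Induced of Langlands' type}
A representation of $\GL_r(F)$ is \emph{induced of Langlands' type} if it is a normalized induced representation $\tau=\delta_1\x\cdots\x\delta_t$, where the $\delta_i$ are essentially square-integrable with non-increasing real central exponents. Every irreducible generic representation has this form. We put $\phi_\tau=\bigoplus_i\phi_{\delta_i}$, which is the parameter of the Langlands quotient. The representation $\tau^*=\delta_t^\vee\x\cdots\x\delta_1^\vee$ is again of Langlands' type, with parameter $\phi_\tau^\vee$.

\subsubsection{Local factors via (RS)}
Soudry's integrals pair a Whittaker function of $\pi$ with a section of a representation of $\SO_{2r}(F)$ induced from $\tau$. We write $L^{\hol}(s,\pi\x\tau)$ for their greatest common divisor over the holomorphic sections, and $L(s,\pi\x\tau)$ for that over the good sections. The latter defines $\epsilon(s,\pi\x\tau,\psi)$. The definitions are recalled in \S\ref{SS:RS}.

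\subsubsection{The isotropic cone}
Let $s_0\in\C$. The order of the pole of $L(s,\phi_\pi\ot\phi_\tau)$ at $s_0$ is the dimension of
\[
\mathcal H(s_0,\pi,\tau)=\Hom_{\WD}\bigl((\phi_\tau\ot|\cdot|^{s_0})^\vee,\phi_\pi\bigr).
\]
The space of $\phi_\pi$ is symplectic, so we can form the closed cone
\[
C(s_0,\pi,\tau)=\{f\in\mathcal H(s_0,\pi,\tau)\mid\text{the image of $f$ is isotropic}\}.
\]
Let $c(s_0,\pi,\tau)$ be its codimension in $\mathcal H(s_0,\pi,\tau)$.

\begin{thm}\label{T:hol}
Let $n,r\ge1$. Let $\pi$ be an irreducible generic representation of $\SO_{2n+1}(F)$, and let $\tau$ be a representation of $\GL_r(F)$ induced of Langlands' type. For every $s_0\in\C$, the order of the pole of $L^{\hol}(s,\pi\x\tau)$ at $s_0$ is $\dim C(s_0,\pi,\tau)$.
\end{thm}

For example, if $\phi_\pi$ and $\phi_\tau$ are trivial, the order at $0$ is $2nr-r(r-1)/2$ for $r\le n$ and $nr+n(n+1)/2$ for $r\ge n$.

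\begin{thm}\label{T:good}
In the situation of Theorem \ref{T:hol}, put
\[
\kappa(s_0)=\min\{c(s_0,\pi,\tau),\,c(1-s_0,\pi,\tau^*)\}.
\]
Then, with $s_0$ running over $\C$ modulo the periods of $q^{-s}$,
\begin{align*}
L(s,\pi\x\tau)&=L(s,\phi_\pi\ot\phi_\tau)\prod_{s_0}(1-q^{s_0-s})^{\kappa(s_0)},\\
\epsilon(s,\pi\x\tau,\psi)&=\epsilon(s,\phi_\pi\ot\phi_\tau,\psi)\prod_{s_0}(-q^{s_0-s})^{\kappa(s_0)}.
\end{align*}
\end{thm}

\begin{cor}\label{C:range}
The identities $L(s,\pi\x\tau)=L(s,\phi_\pi\ot\phi_\tau)$ and $\epsilon(s,\pi\x\tau,\psi)=\epsilon(s,\phi_\pi\ot\phi_\tau,\psi)$ hold in each of the following cases:
\begin{enumerate}
\item $r\le3$;
\item $n=1$ and $\tau$ is irreducible;
\item $L(2s,\wedge^2\phi_\tau)$ and $L(2-2s,\wedge^2\phi_\tau^\vee)$ have no common pole.
\end{enumerate}
For all $n\ge2$ and $r\ge4$ there are irreducible unramified generic $\pi$ and $\tau$ for which both identities fail.
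\end{cor}

\begin{Remark}
Theorem 1.1 of \cite{Che21} is the case $n=r=2$ of (1). The failure for $r\ge4$ concerns good sections as defined in \cite{Che21}, namely those generated by the holomorphic sections and their images under the normalized intertwining operator.
\end{Remark}

\subsubsection{Local factors via Novodvorsky's local integrals}
Theorem \ref{T:hol} has an analogue for $\GSp_4$ (Theorem \ref{T:cone}). It leads to the following result on the $L$-factor $L^{\Nov}$ of Novodvorsky's integrals. Here $\phi_\pi$ is the parameter of \cite{GT11a}.

\begin{thm}\label{T:Nov}
Let $\pi$ be an irreducible generic representation of $\GSp_4(F)$ with any central character, and let $\tau$ be a representation of $\GL_2(F)$ induced of Langlands' type. Then
\[
L^{\Nov}(s,\pi\x\tau)=L(s,\phi_\pi\ot\phi_\tau).
\]
A point $s_0$ is an exceptional pole if and only if $\omega_\pi\omega_\tau|\cdot|^{2s_0}=1$ and the trivial representation is a direct summand of $\phi_\pi\ot\phi_\tau\ot|\cdot|^{s_0}$.
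\end{thm}

\begin{Remark}
These are Conjectures $\alpha$ and $\beta$ of Loeffler (\cite{Loe}), who proved them for non-supercuspidal $\tau$, building on \cite{LPSZ}. We use his result in that case. The first assertion was also known for most theta lifts (\cite{Sou84}), and when $\omega_\pi$ is a square (\cite[Theorem 1.3]{Che21}). We do not compare the $\epsilon$-factors when $\omega_\pi$ is not a square.
\end{Remark}

\subsection{Idea of the proof}
The poles come from the constant terms of Whittaker functions, as in the work of Cogdell and Piatetski-Shapiro on $\GL_n$ (\cite{CPS}). To see their multiplicities, we deform $\pi$ over the Bernstein variety by means of the Gelfand-Graev representation, as is done for $\gamma$-factors in \cite{Mos16} and \cite{GK26}. In this family a constant term is a trace weighted by an inverse local coefficient. We observe that this trace is the localization formula for a variety of isotropic subrepresentations of $\phi_\pi$.

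What remains is an integral for $\GL_k\x\GL_r$ in a family. Its numerator satisfies vanishing conditions like the wheel conditions of Feigin and Odesskii. We solve these by successive specialization, a method borrowed from the theory of shuffle algebras (see \cite{Neg14}). In the end every integral becomes the equivariant class of a cycle on the isotropic cone. This bounds the order of the pole, and an effective cycle attains the bound.

\subsection{Contents of the paper}
In \S\ref{S:RS} we recall the integrals and replace them by integrals over general linear groups. Constant terms in families are computed in \S\ref{S:fam}, and the integrals for $\GL_k\x\GL_r$ in \S\ref{S:GL}. The results above are proved in \S\ref{S:proof}.

\subsection{Conventions}
Representations are smooth and complex, and parabolic induction and Jacquet modules are normalized. We identify a $p$-adic group with its $F$-points. We put $X=q^{-s}$ and $e_k=(0,\dots,0,1)\in F^k$. The upper unitriangular subgroup of $\GL_k$ is $Z_k$, and $\varpi$ is a uniformizer.

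The characters $\one$ and $\nu=|\cdot|$ are also viewed on $W_F$. For an irreducible representation $\rho$ of $W_F$ we write $\rho+j=\rho\ot\nu^j$, and $[\rho,\rho+l)$ stands for $\rho,\dots,\rho+l-1$ or for their sum. We put $E_\rho=\Hom_{W_F}(\rho,E)$. Thus the monodromy $N$ of a Weil-Deligne representation $E$ maps $E_\rho$ to $E_{\rho+1}$.

\section{Rankin-Selberg Integrals and Local Factors}\label{S:RS}

\subsection{Groups and parameters}
\subsubsection{Groups}
The letter $G$ stands for $\GL_n$, $\SO_{2n+1}$, or $\GSp_4={\rm GSpin}_5$ (with $n=2$). In the last two cases we say that $G$ is \emph{of type $B$}. Put $n_G=n$ in type $B$, and $n_G=n-1$ for $\GL_n$. These groups and their Levi subgroups have connected centre, so all non-degenerate characters of the maximal unipotent subgroup $U$ are conjugate. We fix one and call it $\psi$.

For $1\le k\le n_G$, let $P_k=M_kN_k$ be the standard maximal parabolic subgroup with $M_k=\GL_k\x G'$, where $G'$ lies in the same series as $G$. In $\GSp_4$, the subgroup $\GL_2$ consists of the matrices $\diag(\det a,a,1)$. There is a surjection $\eta$ from $N_k$ to the column vectors $F^k$ such that every Whittaker function satisfies
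\begin{equation}\label{E:N}
W(au)=\psi(e_ka\,\eta(u))W(a)\qquad(a\in\GL_k,\ u\in N_k).
\end{equation}
Let $W^{(k)}$ be the restriction of $\delta_{P_k}^{-1/2}W$ to $\GL_k$. Here $\delta_{P_k}(a)$ is $|\det a|^{2n-k}$ in type $B$, and $|\det a|^{n-k}$ for $\GL_n$. For $\GL_n$ we also put $W^{(n)}=W$.

\subsubsection{Parameters}
Let $\pi$ be an irreducible generic representation of $G$, and let $V$ be the space of $\phi_\pi$. The dual group $\hat G$ is $\GL(V)$, $\Sp(V)$ or $\GSp(V)$, with Lie algebra $\g$. We use three known facts.
\begin{itemize}
\item[(P1)] Let $G$ be of type $B$, and let $(\rho_1,\dots,\rho_l;\pi_c)$ be the cuspidal support of $\pi$. Then $\phi_{\pi_c}$ is a multiplicity-free sum of irreducible symplectic representations of $W_F$, and
\[
V|_{W_F}=\phi_{\pi_c}\oplus\bigoplus_j\bigl(\phi_{\rho_j}\oplus(\phi_{\rho_j}^\vee\ot\omega_\pi)\bigr).
\]
See \cite{JS03}, \cite{JS04}, \cite{GT11a} and \cite{GT11b}.
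\item[(P2)] $L(s,{\rm Ad}\circ\phi_\pi)$ is regular at $s=1$ (\cite{JS04}, \cite{GT11a}; for $\GL_n$, the segments are unlinked). Equivalently, $\ad N$ is injective on $\g_{\nu^{-1}}$. Dually, $\ad N:\g_\one\to\g_\nu$ is onto, so $N$ lies in the open orbit of the centralizer of $W_F$ on $\g_\nu$.
\item[(P3)] Let $\sigma$ be an irreducible generic representation of $M_k$, and let $P=P_k$. Let $\mathcal J_P$ and $\mathcal J_{\bar P}$ be the Jacquet integrals on $\Ind_P^G\sigma$ and $\Ind_{\bar P}^G\sigma$. Let $\mathcal A:\Ind_{\bar P}^G\sigma\to\Ind_P^G\sigma$ be the standard intertwining operator. Then $\mathcal J_{\bar P}=\mathcal C(\sigma)\,\mathcal J_P\circ\mathcal A$, and up to an invertible regular function of the cuspidal support,
\[
\mathcal C(\sigma)=\gamma(0,(\g/\p)\circ\phi_\sigma,\psi).
\]
Here $\p$ is the stabilizer of the subspace that carries the parameter of the factor $\GL_k$. This is \cite[Theorem 3.5]{Sha90}, combined with the local Langlands correspondence for $\GL_n$, with \cite{JS04} and \cite{GT11a}, and with \cite{Hen10} for the twisted symmetric square.
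\end{itemize}

\subsection{Integrals and local factors}\label{SS:RS}
\subsubsection{Soudry's integrals}
Let $G=\SO_{2n+1}$. Let $Q_r$ be the Siegel parabolic subgroup of $\SO_{2r}$, and $V_r$ the maximal unipotent subgroup. The space $I^{\hol}(\tau,s)$ of holomorphic sections is induced from the representation $\tau\ot|\det|^{s-1/2}$ of $Q_r$, with coefficients in $\C[X^{\pm1}]$. Composing a section $\xi$ with the $\psi^{-1}$-Whittaker functional of $\tau$ gives a function $f_\xi$. Let $W$ be a Whittaker function of $\pi$. For $r\le n$,
\[
\Psi(W\ot\xi)=\int_{V_r\backslash\SO_{2r}}\int_{{\rm Mat}_{(n-r)\x r}}W\left(\begin{pmatrix}I_r&\\x&I_{n-r}\end{pmatrix}h\right)f_\xi(h)\,dx\,dh,
\]
where the matrix is taken in $\GL_n\subset G$.

For $r>n$, put $l=r-n-1$ and write the split space of dimension $2r$ as
\[
\langle x_1,\dots,x_l\rangle\oplus\mathsf V\oplus Fe\oplus\langle x_1^*,\dots,x_l^*\rangle,\qquad G=\SO(\mathsf V).
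\]
Let $N'$ be the unipotent radical of the stabilizer of the flag $\langle x_1\rangle\subset\dots\subset\langle x_1,\dots,x_l\rangle$. Its Bessel character $\psi'$ is non-trivial on the root groups of $x_i\wedge x_{i+1}^*$, and equals $\psi((v,e))$ on $\exp(x_l\wedge v)$. Take for $Q_r$ the stabilizer of $\Lambda=\Lambda_0\oplus\langle x_l^*,\dots,x_1^*\rangle$. Here $\Lambda_0$ is a Lagrangian of $\mathsf V\oplus Fe$ that contains the standard maximal isotropic subspace of $\mathsf V$, so that $\GL_n$ is the upper left corner of $\GL(\Lambda)$. Up to conjugation, and with matching characters, Soudry's integral is
\[
\Psi(W\ot\xi)=\int_{U\backslash G}W(g)\int_{(N'\cap Q_r)\backslash N'}f_\xi(ug)\psi'(u)\,du\,dg.
\]

\subsubsection{Local factors}
The integrals converge for ${\rm Re}(s)\gg0$. For $\xi\in I^{\hol}(\tau,s)$ they span a fractional ideal of $\C[X^{\pm1}]$ containing $1$. Its generator of the form $P(X)^{-1}$ with $P(0)=1$ is $L^{\hol}(s,\pi\x\tau)$.

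The module of good sections is generated by $I^{\hol}(\tau,s)$ and by the images, under the normalized intertwining operator, of the holomorphic sections attached to $(\tau^*,1-s)$ (\cite[\S2.3]{Che21}). It defines $L(s,\pi\x\tau)$ in the same way. The functional equation of \cite{Sou93} shows that
\begin{multline}\label{E:good}
L(s,\pi\x\tau)\C[X^{\pm1}]=L^{\hol}(s,\pi\x\tau)\C[X^{\pm1}]\\
+\gamma(s,\pi\x\tau,\psi)^{-1}L^{\hol}(1-s,\pi\x\tau^*)\C[X^{\pm1}].
\end{multline}
We normalize the $\gamma$-factor as in \cite{Kap15}. Then $\gamma(s,\pi\x\tau,\psi)=\gamma(s,\phi_\pi\ot\phi_\tau,\psi)$ by \cite{Sou00}, \cite{Kap15} and \cite{JS04}; for reducible $\tau$ this follows from multiplicativity. Finally,
\[
\epsilon(s,\pi\x\tau,\psi)=\gamma(s,\pi\x\tau,\psi)\,L(s,\pi\x\tau)/L(1-s,\pi\x\tau^*).
\]

\subsection{Integrals over general linear groups}
Let $G$ be arbitrary again. Let $R$ be a commutative $\C$-algebra, and let $\cW$ be an $R$-module of smooth $R$-valued Whittaker functions on $G$, stable under right translation. The following lemma is the usual root exchange of \cite[\S2]{JPSS}.

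\begin{lm}\label{L:exch}
\textup{(a)} Let $1\le k\le n_G$. Each $W^{(k)}(a)$ vanishes when $e_ka$ is large. The space of the $W^{(k)}$ is stable under multiplication by $\Phi(e_ka)$, for $\Phi\in\cS(F^k)$.

\textup{(b)} For $k+j\le n_G$, the space of functions $a\mapsto\int_{{\rm Mat}_{j\x k}}W\left(\begin{smallmatrix}a&\\x&I_j\end{smallmatrix}\right)dx$ on $\GL_k$ does not depend on $j$.
\end{lm}

\begin{proof}
Part (a) follows from \eqref{E:N} and Fourier inversion. For (b), apply (a) to $k+j$. The last row of $x$ stays in a compact set independent of $a$, so integrating over it replaces $W$ by a combination of right translates. Conversely, we can cut this row off to a neighbourhood of $0$ under which $W$ is invariant.
\end{proof}

Let $W\in\cW$, let $W'$ be a $\psi^{-1}$-Whittaker function of $\tau$, and let $\Phi\in\cS(F^k)$. For $1\le k\le\min(n,r)$ put
\[
\cZ_k(W,W',\Phi)=\int_{Z_k\backslash\GL_k}W^{(k)}(a)W'^{(k)}(a)\Phi(e_ka)|\det a|^s\,da,
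\]
and put $\cZ_0=W(1)W'(1)$. These are formal Laurent series in $X$ whose coefficients are finite sums. Let $J_k(\cW,\tau)$ be their $R[X^{\pm1}]$-span, and put $J(\cW,\tau)=J_{\min(n,r)}(\cW,\tau)$. If $\cW$ is the Whittaker model of $\pi$, we write $J(\pi,\tau)$. For $G=\GL_n$, Lemma \ref{L:exch} shows that $J(\cW,\tau)$ is the span of the integrals of \cite{JPSS}, with or without their unipotent integrations.

\begin{lm}\label{L:step}
$J_{k-1}(\cW,\tau)$ is the span of the $\cZ_k(W,W',\Phi)$ with $\Phi(0)=0$.
\end{lm}

\begin{proof}
Suppose that $\Phi(0)=0$. In the Iwasawa decomposition $a=\diag(b,1)zh$, the scalar $z$ stays in a compact subset of $F^\x$. So $\cZ_k$ is a finite combination of integrals $\int W_1^{(k-1)}(b)W_1'^{(k-1)}(b)|\det b|^sdb$. Conversely, each such integral is obtained by taking for $\Phi$ the characteristic function of a small neighbourhood of $e_k$. By Lemma \ref{L:exch}(a), these integrals span $J_{k-1}$.
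\end{proof}

\begin{prop}\label{P:red}
For $G=\SO_{2n+1}$ we have $L^{\hol}(s,\pi\x\tau)\C[X^{\pm1}]=J(\pi,\tau)$.
\end{prop}

\begin{proof}
Let $r\le n$. Apply the Iwasawa decomposition of $\SO_{2r}$, and substitute $xa^{-1}$ for $x$, where $a\in\GL_r$ is the Levi variable. This produces the factor $|\det a|^{s-n+r/2}$. By Lemma \ref{L:exch}, $\Psi(W\ot\xi)$ is a $\C[X^{\pm1}]$-combination of integrals $\cZ_r$. Conversely, we get all $\cZ_r$ from the sections supported on $Q_rK_0$, with $K_0$ a small compact open subgroup.

Let $r>n$. The Lagrangians in the family of $\Lambda$ that meet $\langle x_1,\dots,x_l\rangle$ trivially form the open orbit of $N'\rtimes G$. Any other Lagrangian is $N'$-conjugate to some
\[
\Lambda'=\Lambda_0'\oplus\langle x_i\ (i\in S),\ x_i^*\ (i\notin S)\rangle,\qquad S\ne\emptyset,
\]
with $\Lambda_0'$ a Lagrangian of $\mathsf V\oplus Fe$. Let $i=\max S$. If $i<l$, consider the group $\exp(F\,x_i\wedge x_{i+1}^*)$. If $i=l$, consider $\exp(F\,x_l\wedge v)$ with $v\in\Lambda_0'$, $v\notin\mathsf V$. This subgroup of $N'$ lies in the unipotent radical of the stabilizer of $\Lambda'$, and $\psi'$ is non-trivial on it. By \cite[\S6]{BZ76}, the complement of the open orbit therefore contributes nothing to the $(N',\psi'^{-1})$-coinvariants of $I^{\hol}(\tau,s)$.

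Since $\Psi$ factors through these coinvariants, we may assume that $\xi$ is supported on the open orbit. Apply the Iwasawa decomposition of $G$, and move the Levi variable $a\in\GL_n$ past $u$. The integral over $u$ is then over a compact set independent of $a$, and the exponent of $|\det a|$ is $(s-\frac12)+\frac{r-1}2-l-n=s-\frac r2$. So $\Psi(W\ot\xi)$ is a combination of integrals $\cZ_n$. The sections supported on $Q_rK_0$ again give all of them.
\end{proof}

\section{Whittaker Functions in Families}\label{S:fam}

\subsection{The universal family}
Let $\mathfrak X_G$ be the union of the generic components of the Bernstein variety. Each $x\in\mathfrak X_G$ is the cuspidal support of exactly one irreducible generic representation $\pi_x$. Let $\Gamma_G=\text{c-Ind}_U^G\psi$, and let $\Wh$ be the exact functor of $(U,\psi)$-coinvariants.

Let $\Gamma$ be the summand of $\Gamma_G$ that belongs to a component with coordinate ring $\cO$. By \cite[Theorems 2.2, 4.2, 4.3]{BH03}, $\Gamma$ is finitely generated, $\End_G(\Gamma)=\cO$, and the Jacquet module of $\Gamma_G$ for a Levi subgroup $M$ is isomorphic to $\Gamma_M$. By \cite[Appendix]{CS19}, $\Gamma$ is projective. Its irreducible quotients are the $\pi_x$, each with a one-dimensional space of quotient maps. All this applies to Levi subgroups as well.

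\begin{lm}\label{L:inv}
$\Wh(\Gamma)$ is an invertible $\cO$-module, with fibre $\Wh(\pi_x)$ at $x$.
\end{lm}

\begin{proof}
$\Gamma$ is a quotient of finitely many representations induced from the universal unramified twist of a supercuspidal representation. For these, $\Wh$ is finite over $\cO$ by Rodier's theorem, so $\Wh(\Gamma)$ is finite too. By projectivity, $\Hom_G(\Gamma,\Gamma\ot_\cO\C_x)=\C$. Hence $\Gamma\ot_\cO\C_x$ has exactly one generic constituent, and all fibres of $\Wh(\Gamma)$ are lines. Since $\cO$ is reduced, the lemma follows.
\end{proof}

Fix $x$. We replace $\cO$ by the ring of a small affine neighbourhood of $x$, and identify $\Wh(\Gamma)$ with $\cO$. For $f\in\Gamma$, let $W_f(g)\in\cO$ be the image of $gf$. Let $R_x$ be the completed local ring at $x$, and let $\cW_x$ be the $R_x$-span of the $W_f$. Reduction modulo the maximal ideal maps $\cW_x$ onto the Whittaker model of $\pi_x$.

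\subsection{Local coordinates}
Let $\phi_x$ be the restriction of the parameter of $\pi_x$ to $W_F$, acting on $V$. Let $H\subset\hat G$ be its centralizer, and let $T$ be a maximal torus of $H$, with Lie algebra $\mathfrak t$. Put $W_H=N_H(T)/Z_H(T)$. Apart from the similitude factor, $H$ is a product of general linear, symplectic and full orthogonal groups of the spaces $V_\rho$.

By (P1), $\mathfrak t$ is the space of unramified twists of the cuspidal support, and $W_H$ is the stabilizer of the cuspidal support in the relative Weyl group. Therefore
\[
R_x=\C[[\mathfrak t]]^{W_H},
\]
where $\lambda\in\mathfrak t$ corresponds to $w\mapsto\phi_x(w)|w|^\lambda$.

For a $T$-module $E$, let $\eu(E)$ be the product of its weights $u$, and let $\eu_z(E)$ be the product of the $u+z$. If $E$ is a representation of $W_F\x T$, deformed in the same way, then $\gamma(0,E,\psi)$ is $L(1,E^\vee)/L(0,E)$ times a unit. Hence
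\begin{equation}\label{E:gamma}
\gamma(0,E,\psi)^{-1}\in\C[[\mathfrak t]]^\x\cdot\eu(E_\nu)/\eu(E_\one).
\end{equation}

Let $1\le k\le n_G$. By (P1), the points $y=(y_1,y_2)$ of $\mathfrak X_{M_k}=\mathfrak X_{\GL_k}\x\mathfrak X_{G'}$ above $x$ correspond to the isomorphism classes of $W_F$-stable subspaces $L\subset V$ of dimension $k$, isotropic in type $B$. Here $\phi_{y_1}\cong L$. This uses that $\phi_{\pi_c}$ is multiplicity-free and symplectic.

The subspaces in one class form a projective $H$-homogeneous variety. Its $T$-fixed points form an orbit $W_H/W_y$, and $R_y=\C[[\mathfrak t]]^{W_y}$. If $\p$ is the stabilizer of the base point, we put
\[
\Tr_y(g)=\sum_{w\in W_H/W_y}w\left(g\,\frac{\eu((\g/\p)_\nu)}{\eu((\g/\p)_\one)}\right)\qquad(g\in R_y).
\]
Since $(\g/\p)_\one$ is the tangent space, the localization formula (\cite{EG}) shows that $\Tr_y(g)\in R_x$. We apply $\Tr_y$ to series coefficientwise.

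\subsection{Constant terms}
The constant term of a Whittaker function goes back to Casselman and Shalika (\cite{CS80}). We need its exact shape in the family.

\begin{prop}\label{P:ct}
Let $1\le k\le n_G$. For $W\in\cW_x$ there is a function $W_P$ on $\GL_k$ which agrees with $W^{(k)}(a)$ whenever $e_ka$ is small enough. The functions $W_P$ are exactly the sums $\sum_y\Tr_y(W_y)$ with $W_y\in R_y\cW_{y_1}$.
\end{prop}

\begin{proof}
Write $P=P_k$ and $M=M_k$. Let $\cO_M$ be the ring of the preimage of our neighbourhood in $\mathfrak X_M$. It is finite over $\cO$, and we may assume that the Jacquet module $\Gamma_M$ of $\Gamma$ satisfies $\Wh(\Gamma_M)=\cO_M$. Let $\bar f\in\Gamma_M$ be the image of $f\in\Gamma$, and $W^M_{\bar f}$ its Whittaker function.

The element $z=\varpi I_k$ is central in $M$ and acts on $\Gamma_M$ by a unit of $\cO_M$. So it is annihilated by a monic polynomial $Q$ over $\cO$ with $Q(0)=1$. Then $f'=Q(\delta_P^{-1/2}(z)z)f$ is a finite sum of vectors $uf''-f''$ with $u\in N_k$. Hence $W_{f'}(z^jm)=0$ for $m\in M$ and $j\gg0$. By \eqref{E:N}, also $W_{f'}(a)=0$ when $e_ka$ is small.

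Thus the sequence $j\mapsto(\delta_P^{-1/2}W_f)(z^jm)$ eventually satisfies the recurrence $Q$. Its tail extends uniquely to a solution on $\mathbb Z$, and we let $W_{f,P}(m)$ be the value of this solution at $0$. Then $W_{f,P}(a)=W_f^{(k)}(a)$ when $e_ka$ is small. The construction is $\cO$-linear and $M$-equivariant, and it depends only on $\bar f$. So
\[
W_{f,P}(m)=\lambda(W^M_{\bar f}(m))
\]
for some $\cO$-linear map $\lambda:\cO_M\to\cO$. We have $\lambda(g)={\rm tr}(bg)$ for a unique rational function $b$ on the preimage, where ${\rm tr}$ is the generic trace.

We now compute $b$. By Frobenius reciprocity and the functorial isomorphism given by the Jacquet integral (\cite[\S1]{CS80}), there is a map
\[
\Wh(\Gamma)\ot_\cO\cO_M\longrightarrow\Wh(\Ind_P^G\Gamma_M)\cong\Wh(\Gamma_M).
\]
It is multiplication by some $u\in\cO_M$. Let $y'$ be a point of the preimage, with generic representation $\sigma$. The induced map $\Gamma\to\Ind_P^G\sigma$, $f\mapsto F_f$, is non-zero. Its image has a generic quotient, so $u(y')\ne0$. Therefore $u$ is a unit.

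Now take $y'$ in general position, with image $x'\in\mathfrak X_G$. Then $\Ind_P^G\sigma$ is irreducible, and the central characters of the points above $x'$ take distinct values at $z$. Choose $F\in\Ind_{\bar P}^G\sigma$ supported in $\bar PN_k$, such that the Whittaker functional of $\sigma$ takes the value $1$ on $\mathcal AF(1)=\int_{N_k}F(v)dv$. Choose $f$ with $F_f=\mathcal AF$, so that $W^M_{\bar f}(1)(y')=1$. For $j\gg0$, the character $\psi$ is trivial on the $z^j$-conjugate of the support of $F|_{N_k}$. So by (P3),
\[
u(y')\,\mathcal C(\sigma)\,W_f(z^j)(x')=\mathcal J_{\bar P}(z^jF)=\delta_P^{1/2}(z^j)\,\omega_\sigma(z)^j.
\]
Comparing the coefficients of $\omega_\sigma(z)^j$ gives $b(y')=u(y')^{-1}\mathcal C(\sigma)^{-1}$.

Finally $\cO_M\ot_\cO R_x=\prod_yR_y$. By (P3) and \eqref{E:gamma}, the restriction of $\lambda$ to $R_y$ is $\Tr_y$ composed with multiplication by a unit. The map $f\mapsto\bar f$ is onto, and the values at $1$ of $\cW_{y_2}$ fill $R_{y_2}$. This proves the second assertion.
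\end{proof}

\begin{prop}\label{P:rec}
For $1\le k\le\min(n_G,r)$,
\[
J_k(\cW_x,\tau)=J_{k-1}(\cW_x,\tau)+\sum_y\Tr_y\bigl(R_yJ(\cW_{y_1},\tau)\bigr).
\]
\end{prop}

\begin{proof}
By Proposition \ref{P:ct}, the last sum is spanned by the integrals $\cZ_k(W_P,W',\Phi)$, in which $W_P$ replaces $W^{(k)}$. If $\Phi$ has small support, this integral equals $\cZ_k(W,W',\Phi)$. Together with Lemma \ref{L:step}, this gives the inclusion $\subset$.

For the converse let $\Phi$ be arbitrary, and substitute $az^{-i}$ for $a$ with $i\gg0$. This makes the support of $\Phi$ as small as we wish, and replaces $W_P$ by its translate $z^{-i}W_P$. By the recurrence, that translate is an $R_x$-combination of the $z^jW_P$ with $0\le j<\deg Q$. So it agrees with some $W_1^{(k)}$, $W_1\in\cW_x$, whenever $e_ka$ lies in a neighbourhood of $0$ that does not depend on $i$. Hence the integral lies in $J_k(\cW_x,\tau)$.
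\end{proof}

\section{The Integrals for $\GL_k\x\GL_r$ in Families}\label{S:GL}
Let $\tau=\delta_1\x\cdots\x\delta_t$ be of Langlands' type. The representation $A_i=\phi_{\delta_i}^\vee$ is a segment $[a_i,a_i+l_i)$, generated under $N$ by $a_i$. For every Weil-Deligne representation $V$ we thus have
\begin{equation}\label{E:Hom}
\Hom_{\WD}(A_i,V)=\ker\bigl(N^{l_i}:V_{a_i}\to V_{a_i+l_i}\bigr).
\end{equation}
The centres of the $A_i$ are non-decreasing in $i$. Therefore
\begin{equation}\label{E:order}
j\le i\ \text{ and }\ a_i+l_i\in[a_j,a_j+l_j)\quad\Longrightarrow\quad a_i\in[a_j,a_j+l_j).
\end{equation}

In this section $x\in\mathfrak X_{\GL_k}$, and $V$ is the space of $\phi_x$. We call the weights of $T$ on $V_\rho$ the \emph{variables of colour $\rho$}. So $R_x$ consists of the power series that are symmetric in the variables of each colour. Let $z=(z_1,\dots,z_t)$ be further variables, and put
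\[
D(z)=\prod_i\eu_{z_i}(V_{a_i}).
\]

\subsection{Wheel conditions}
An \emph{$i$-chain of length $j$} is a choice of variables of colours $a_i,\dots,a_i+j-1$, all set equal to $-z_i$. A \emph{wheel function} is an element of $R_x[[z]]$ which vanishes on all $i$-chains of length $l_i+1$, for every $i$.

\begin{lm}\label{L:wheel}
Every element of $J(\cW_x,\tau)$ lies in $L(s,\phi_x\ot\phi_\tau)R_x[X^{\pm1}]$, where $\phi_x$ denotes the deformed parameter, without monodromy. Its expansion at $s=0$ is $(\mathcal N/D)(s,\dots,s)$ for a wheel function $\mathcal N$.
\end{lm}

\begin{proof}
It suffices to treat $\cZ_m(W_f,W',\Phi)$ with $m=\min(k,r)$. Let $\tau_z=\delta_1|\cdot|^{z_1}\x\cdots\x\delta_t|\cdot|^{z_t}$. The Jacquet integral of a flat section extends $W'$ to a Whittaker function $W'_z$ of $\tau_z$. Its values lie in $\C[q^{\pm z_1},\dots,q^{\pm z_t}]$, and $W'_{z+(s,\dots,s)}=|\det|^sW'_z$. Consider
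\[
\cZ_m(W_f,W'_z,\Phi)\prod_iL(s+z_i,\phi_{x'}\ot\phi_{\delta_i})^{-1}.
\]
This is a formal Laurent series in $X$ whose coefficients are regular functions of $x'$ and the $q^{z_i}$.

If $\tau_z$ is irreducible, the integral lies in $L(s,\phi_{\pi_{x'}}\ot\phi_{\tau_z})\C[X^{\pm1}]$, by \cite{JPSS} and the local Langlands correspondence. By \eqref{E:Hom}, our series is then a Laurent polynomial. Countably many proper subvarieties cannot cover an open set, so only finitely many coefficients are non-zero functions. This proves the first assertion.

Let $\mathcal N_0$ be the value of this Laurent polynomial at $X=1$. The product of the inverse $L$-factors at $X=1$ is $D(z)$ times a unit. It remains to show that $\mathcal N_0$ is a wheel function.

Take a point $(x',z)$ on an $i$-chain of length $l_i+1$, with $\tau_z$ irreducible; such points are dense. Put $a=a_i\ot\nu^{-z_i}$. Then $\phi_{x'}$ contains $a,\dots,a+l_i$. By (P2), the monodromy of $\pi_{x'}$ lies in the open orbit, so $N^{l_i}$ is non-zero on the $a$-isotypic part. By \eqref{E:Hom}, the pole of the integral at $s=0$ has smaller order than the zero of the product. Thus $\mathcal N_0(x',z)=0$.
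\end{proof}

Let $\hat J_x(\tau)\subset D(s,\dots,s)^{-1}R_x[[s]]$ be the $R_x[[s]]$-module generated by these expansions.

\subsection{Solving the wheel conditions}
Let $\mathbf m=(m_1,\dots,m_t)$ with $0\le m_i\le l_i$. A \emph{flag of type $\mathbf m$} is a chain $0=E_0\subset E_1\subset\dots\subset E_t\subset V$ of $W_F$-stable subspaces with $E_i/E_{i-1}\cong[a_i,a_i+m_i)$. We only consider types for which such flags exist, and we order them lexicographically.

A $T$-fixed flag distributes the variables into blocks $1,\dots,t+1$, the last of which belongs to $V/E_t$. Let $g$ be a power series in $z$ and the variables, symmetric in each colour within each block. Put
\begin{equation}\label{E:Theta}
\Theta_{\mathbf m}(g)=\sum_Eg\,\frac{\eu((\g/\p)_\nu)}{\eu((\g/\p)_\one)}\prod_i\frac{\eu_{z_i}((E_i)_{a_i+l_i})}{\eu_{z_i}((E_i)_{a_i})}.
\end{equation}
The sum is over the $T$-fixed flags of type $\mathbf m$, and $\p$ is the stabilizer of $E$. Explicitly, $\eu((\g/\p)_\nu)$ is the product of the $w-u$, where $u$ has some colour $\rho$, and $w$ has colour $\rho+1$ and lies in a later block. The factor $\eu((\g/\p)_\one)$ is the same product with $w$ of colour $\rho$.

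\begin{lm}\label{L:alg}
Every wheel function has the form $\sum_{\mathbf m}D\,\Theta_{\mathbf m}(g_{\mathbf m})$.
\end{lm}

\begin{proof}
In $D\Theta_{\mathbf m}(g)$, the $i$-th factor of the product in \eqref{E:Theta} becomes
\[
\eu_{z_i}((E_i)_{a_i+l_i})\,\eu_{z_i}((V/E_i)_{a_i}).
\]
The remaining denominators disappear on symmetrization, so $D\Theta_{\mathbf m}(g)\in R_x[[z]]$.

Substitute disjoint chains, at most one for each $i$. No denominator vanishes. A term survives only if every $i$-chain lies in $E_i$. Indeed, its first variable must lie in $E_i$ because of $\eu_{z_i}((V/E_i)_{a_i})$, and no variable can lie in a later block than its predecessor because of $\eu((\g/\p)_\nu)$. If the chain has length $l_i+1$, the term is then killed by $\eu_{z_i}((E_i)_{a_i+l_i})$. So $D\Theta_{\mathbf m}(g)$ is a wheel function.

Let $S_{\mathbf m}$ be the substitution of disjoint $i$-chains of length $m_i$, for all $i$. By the above, $S_{\mathbf m'}$ kills $D\Theta_{\mathbf m}(g)$ if $\mathbf m'>\mathbf m$. For $\mathbf m'=\mathbf m$ one term survives, in which block $i$ is the $i$-chain. In this term the factors $w-u$ with $u$ in block $i$ telescope, and we get
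\[
S_{\mathbf m}(D\Theta_{\mathbf m}(g))=S_{\mathbf m}(g)\,\Pi,\qquad
\Pi=S_{\mathbf m}\prod_i\eu_{z_i}((V/E_i)_{a_i+m_i})\,\eu_{z_i}((E_i)_{a_i+l_i}).
\]
Thus $\Pi$ is the product of the following linear forms:
\begin{enumerate}
\item[(a)] $w+z_i$, for each unsubstituted variable $w$ of colour $a_i+m_i$;
\item[(b)] $z_i-z_j$, for $j>i$ with $a_i+m_i\in[a_j,a_j+m_j)$;
\item[(c)] $z_i-z_j$, for $j<i$ with $a_i+l_i\in[a_j,a_j+m_j)$.
\end{enumerate}
No two of them are proportional. Indeed, if a pair $i<j$ occurred in both (b) and (c), we would have $a_j+l_j<a_i+m_i<a_j+m_j$.

Let $\mathcal N$ be a wheel function with $S_{\mathbf m'}\mathcal N=0$ for all $\mathbf m'>\mathbf m$. We claim that $S_{\mathbf m}\mathcal N$ vanishes on each of these hyperplanes. On (a) and (b), the $i$-chain can be prolonged by one variable; in case (b) we give up the $j$-chain. This yields either a chain of length $l_i+1$ or a larger type. On (c), the $j$-chain contains an $i$-chain of length $l_i+1$, by \eqref{E:order}. This proves the claim.

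Hence $g=S_{\mathbf m}\mathcal N/\Pi$ is a power series in $z$ and the last block, symmetric in each colour. The wheel function $\mathcal N-D\Theta_{\mathbf m}(g)$ is killed by all $S_{\mathbf m'}$ with $\mathbf m'\ge\mathbf m$. We conclude by descending induction on $\mathbf m$, since $S_{\mathbf 0}$ is the identity.
\end{proof}

\subsection{Producing integrals}

\begin{lm}\label{L:raise}
Let $\tau'=\delta_1\x\cdots\x\delta_{t-1}$. Then
\[
\frac{\eu_s(V_{a_t+l_t})}{\eu_s(V_{a_t})}\,\hat J_x(\tau')\subset\hat J_x(\tau).
\]
\end{lm}

\begin{proof}
Let $\tau_1$ and $\tau_2$ be of Whittaker type, with $\tau_2$ on $\GL_j$. By \cite[Proposition 9.1]{JPSS}, every function $W_2(a)\Phi(e_ja)$, with $W_2$ a Whittaker function of $\tau_2$, equals $W'^{(j)}$ for a Whittaker function $W'$ of $\tau_1\x\tau_2$. So $J(\cW,\tau_2)\subset J(\cW,\tau_1\x\tau_2)$ for every $\cW$.

Apply this to $\tau^*=\delta_t^\vee\x\tau'^*$ and to the space $\tilde\cW$ of the functions $W_f(w_k\,{}^tg^{-1})$, where $w_k$ is the long Weyl element. The functional equation of \cite[Theorems 2.7, 3.1]{JPSS} holds at each point of the family. Both sides are rational, by the argument of Lemma \ref{L:wheel}, so it holds in the family. It identifies $J(\tilde\cW,\tau^*)$, evaluated at $1-s$, with $\gamma(s,\phi_x\ot\phi_\tau,\psi)J(\cW_x,\tau)$, and likewise for $\tau'$. Therefore
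\[
\gamma(s,\phi_x\ot\phi_{\delta_t},\psi)^{-1}J(\cW_x,\tau')\subset J(\cW_x,\tau).
\]
By \eqref{E:gamma}, the factor on the left telescopes to the stated one, up to a unit.
\end{proof}

\begin{prop}\label{P:GL}
Put $z_1=\dots=z_t=s$. Every element of $\hat J_x(\tau)$ is a sum of elements $\Theta_{\mathbf m}(g)$. If $E_t=V$ for the flags of type $\mathbf m$, then $\Theta_{\mathbf m}(1)\in\hat J_x(\tau)$.
\end{prop}

\begin{proof}
The first assertion follows from Lemmas \ref{L:wheel} and \ref{L:alg}. The second is trivial for $t=0$, and we use induction on $t$. Let $\mathbf m'=(m_1,\dots,m_{t-1})$. The factor $i=t$ of \eqref{E:Theta} is the one in Lemma \ref{L:raise}, so it suffices to show that the remaining sum lies in $\hat J_x(\tau')$.

This sum is $1$ if $E_{t-1}=0$, and $\Theta_{\mathbf m'}(1)$ if $E_{t-1}=V$. Otherwise it is $\Tr_y(\Theta_{\mathbf m'}(1))$, where $\phi_{y_1}\cong E_{t-1}$. Since $\dim E_{t-1}\le\dim\phi_{\tau'}$, we can apply the induction hypothesis and Proposition \ref{P:rec}.
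\end{proof}

\section{Proof of the main results}\label{S:proof}

\subsection{Proof of Theorem \ref{T:hol}}
By Proposition \ref{P:red}, it is enough to prove the following theorem, which includes $\GSp_4$. The cone is defined for $\GSp_4$ in the same way.

\begin{thm}\label{T:cone}
Let $G$ be of type $B$, let $\pi$ be irreducible and generic, and let $\tau$ be of Langlands' type. The maximal order of a pole at $s_0$ of an element of $J(\pi,\tau)$ is $\dim C(s_0,\pi,\tau)$.
\end{thm}

After twisting $\tau$ we may take $s_0=0$. Write $\pi=\pi_x$ and $C=C(0,\pi,\tau)$, and let $V$ be the space of $\phi_\pi$. Put $\cV=\bigoplus_iV_{a_i}$. By \eqref{E:Hom}, we can view $C$ as a closed cone in $\cV$. We let $\mathbb G_m$ scale $\cV$, and use equivariant Chow groups with complex coefficients (\cite{EG}). Then $A^*_{\mathbb G_m}(\cV)=\C[s]$, and a cone of dimension $d$ and degree $\delta$ has the class $\delta s^{\dim\cV-d}$.

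\subsubsection{The integrals as cycle classes}
Fix a type $\mathbf m$ and an isomorphism class of $W_F$-representations of dimension at most $\min(n,r)$. Let $Y$ be the variety of flags $E_1\subset\dots\subset E_t\subset L\subset V$ such that $E$ has type $\mathbf m$ and $L$ is $W_F$-stable, isotropic and in the given class. If it is non-empty, $Y$ is projective and $H$-homogeneous, with tangent bundle $(\g/\p)_\one$. Here $\p$ is now the stabilizer of the whole flag. Consider the following bundles on $Y$:
\[
\mathcal F=(\g/\p)_\nu,\qquad\mathcal B=\bigoplus_i(E_i)_{a_i}\subset\cV,\qquad\mathcal E=\bigoplus_i(E_i)_{a_i+l_i}.
\]
For a power series $g$ in $s$ and in the characteristic classes of the graded pieces of the flag, put
\[
I_Y(g)=\frac1{\eu_s(\cV)}\sum_{Y^T}\frac{g\,\eu(\mathcal F)\eu_s(\mathcal E)\eu_s(\cV/\mathcal B)}{\eu((\g/\p)_\one)}.
\]

Combine Proposition \ref{P:rec} with Proposition \ref{P:GL}. The sum defining $\Tr_y$ and the sum \eqref{E:Theta} merge into one sum over $Y^T$. So the expansion at $s=0$ of any element of $J(\cW_x,\tau)$ is a sum of elements $I_Y(g)$. Moreover, if $L=E_t$, then $I_Y(1)$ lies in the $R_x[[s]]$-span of these expansions.

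To pass from $\cW_x$ to $\pi$, we set the parameters of $T$ equal to $0$. By the localization formula, $I_Y(g)$ then becomes
\begin{equation}\label{E:int}
s^{-\dim\cV}\int_Yg\,\eu(\mathcal F)\eu_s(\mathcal E)\eu_s(\cV/\mathcal B).
\end{equation}

The monodromy $N\in\g_\nu$ defines a section of $\mathcal F$, whose zero locus $Y^N$ consists of the $N$-stable flags. Its derivative at a zero is induced by $\ad N:\g_\one\to\g_\nu$, and is onto by (P2). So $Y^N$ is smooth and equidimensional, with class $\eu(\mathcal F)$.

Let $B\subset Y^N\x\cV$ be the total space of $\mathcal B$ over $Y^N$. Its class is $\eu_s(\cV/\mathcal B)$, and the projection $p:B\to\cV$ is proper. On $B$, the bundle $\mathcal E$, given weight one, has the equivariant section
\[
(E,L,(v_i))\longmapsto(N^{l_i}v_i)_i.
\]
Let $B_0$ be its zero locus, and let $\zeta\in A_*^{\mathbb G_m}(B_0)$ be the localized top Chern class (\cite[\S14.1]{Ful}). A point of $B_0$ gives a Weil-Deligne homomorphism with image in $L$, so $p(B_0)\subset C$. Therefore \eqref{E:int} equals
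\begin{equation}\label{E:push}
s^{-\dim\cV}\,p_*(g\cap\zeta),
\end{equation}
where the class $p_*(g\cap\zeta)$ comes from $C$.

\subsubsection{The upper bound}
Let $d=\dim C$. We have $A_j^{\mathbb G_m}(C)=0$ for $j>d$. So a class that comes from $C$ is divisible by $s^{\dim\cV-d}$, and \eqref{E:push} has a pole of order at most $d$.

\subsubsection{The lower bound}
For $f\in C$, the subspaces $f(A_1\oplus\dots\oplus A_i)$ form an $N$-stable isotropic flag of some type $\mathbf m$. This partitions $C$ into locally closed subsets $C_{\mathbf m}$. Choose the smallest $\mathbf m$ with $\dim C_{\mathbf m}=d$, and take $Y$ with $L=E_t$.

Let $B_0^\circ\subset B_0$ be the open subset where $v_1,\dots,v_i$ generate $E_i$ for every $i$. The map $p$ is a bijection from $B_0^\circ$ onto $C_{\mathbf m}$. It sends the rest of $B_0$ into the $C_{\mathbf m'}$ with $\mathbf m'<\mathbf m$, and these have dimension less than $d$.

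Our section is transversal along $B_0^\circ$. Indeed, at such a point $(E_i)_{a_i+l_i}$ is spanned by the vectors $N^hv_j$ with $j\le i$, $h<l_j$ and $a_j+h=a_i+l_i$. By \eqref{E:order} we have $h\ge l_i$. So $N^{l_i}:(E_i)_{a_i}\to(E_i)_{a_i+l_i}$ is onto, and the derivative along the fibre of $\mathcal B$ is already surjective.

It follows that $B_0^\circ$ is smooth of the expected dimension, that this dimension is $d$, and that $\zeta$ restricts to $[B_0^\circ]$. Hence $p_*\zeta$ is the fundamental class of the closure of $C_{\mathbf m}$. For $g=1$, the expression \eqref{E:push} is therefore a positive multiple of $s^{-d}$. It lies in the $\C[[s]]$-span of $J(\pi,\tau)$, so some element of $J(\pi,\tau)$ has a pole of order $d$.\qed

\subsection{Proof of Theorem \ref{T:good}}
Let $h$ and $h'$ be the orders of the poles at $s_0$ of $L(s,\phi_\pi\ot\phi_\tau)$ and $L(1-s,\phi_\pi\ot\phi_\tau^\vee)$. Put $c=c(s_0,\pi,\tau)$ and $c'=c(1-s_0,\pi,\tau^*)$. By Theorem \ref{T:hol}, the two generators on the right of \eqref{E:good} have poles of order $h-c$ and $(h-h')+(h'-c')$. The larger of these is $h-\kappa(s_0)$, which gives the formula for the $L$-factor. Applying it also to $\tau^*$, and using $(1-q^{s_0-s})/(1-q^{s-s_0})=-q^{s_0-s}$, we get the formula for the $\epsilon$-factor.\qed

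\subsection{Proof of Corollary \ref{C:range}}
Let $A=(\phi_\tau\ot\nu^{s_0})^\vee$, and suppose that $\kappa(s_0)>0$. Then there are homomorphisms $f:A\to V$ and $f':A^\vee\ot\nu^{-1}\to V$ such that the pull-backs $\beta$ and $\beta'$ of the symplectic form are both non-zero. These are invariant alternating forms, so $s_0$ is a pole of both factors in (3). This settles case (3).

Define $f'^\dagger:V\to A$ by $\alpha(f'^\dagger v)=\langle f'\alpha,v\rangle$. Put $\theta=ff'^\dagger\in\End(V)$ and $u=f'^\dagger f\in\End(A)$. Both commute with $N$ and transform under $W_F$ by $\nu^{-1}$. In particular $u$ is nilpotent.

In case (2), $f$ and $f'$ are onto, so $u\ne0$. This contradicts (P2) for $\tau$.

Now let $r\le3$, so that $\beta$ and $\beta'$ have rank $2$. By (P2), the component of $\theta$ in $\mathfrak{sp}(V)$ vanishes. So $\theta$ is self-adjoint for the symplectic form. The adjoint of $\theta$ sends $fa$ to $f'(\beta(a,\cdot))$. We obtain
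\[
\beta(ua,b)=\beta(a,ub),\qquad\beta'(\beta(a,\cdot),\alpha)=-\alpha(u^2a).
\]
By the first identity, $u$ preserves $\rad\beta$ and is self-adjoint on the symplectic plane $A/\rad\beta$. It is therefore a scalar on this plane, and hence zero there. Since $\dim\rad\beta\le1$ and $u$ is nilpotent, we get $u^2=0$. By the second identity, $\rad\beta'$ then has dimension at least $2$. This forces $r\ge4$, a contradiction.

Finally let $n\ge2$ and $r\ge4$. Choose unramified unitary characters $\chi_1,\dots,\chi_n$ and $\mu_5,\dots,\mu_r$ such that the $\chi_i^{\pm1}$ and $\mu_j^{\pm1}$ are pairwise distinct. Then
\[
\pi=\chi_1\x\cdots\x\chi_n\rtimes1,\qquad
\tau=\chi_2\nu\x\chi_2^{-1}\nu\x\chi_1\x\chi_1^{-1}\x\mu_5\x\cdots\x\mu_r
\]
are irreducible and generic. The space $\mathcal H(0,\pi,\tau)$ is the plane of endomorphisms of $\chi_1\oplus\chi_1^{-1}$, and the cone is the union of the two axes. The same holds for $\mathcal H(1,\pi,\tau^*)$, with $\chi_2$ in place of $\chi_1$. So $\kappa(0)=1$, and both identities fail by Theorem \ref{T:good}.\qed

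\subsection{Proof of Theorem \ref{T:Nov}}
Let $\mathsf H=\{(h_1,h_2)\in\GL_2\x\GL_2\mid\det h_1=\det h_2\}$, viewed as a subgroup of $G=\GSp_4$. Novodvorsky's integral $Z(s,W,W',\Phi)$ also depends on $\Phi\in\cS(F^2)$, on which $\mathsf H$ acts through $h_1$. We recall the following from \cite[\S5]{Loe}.
\begin{itemize}
\item The integrals with $\Phi(0)=0$ span $J(\pi,\tau)$.
\item The quotient of $L^{\Nov}(s,\pi\x\tau)$ by the generator of $J(\pi,\tau)$ has at most simple poles. They are called \emph{exceptional}.
\item At an exceptional pole $s_0$ we have $\omega_\pi\omega_\tau|\cdot|^{2s_0}=1$ and $\Hom_{\mathsf H}(\pi\ot(|\cdot|^{s_0}\boxtimes\tau),\C)\ne0$.
\end{itemize}

Since $r=2$, we have $c(s_0,\pi,\tau)=0$ unless $\omega_\pi\omega_\tau|\cdot|^{2s_0}=1$. If this holds, the cone is cut out by the quadratic form of the orthogonal representation $\phi_\pi\ot\phi_\tau\ot\nu^{s_0}$, restricted to the invariants. So $c(s_0,\pi,\tau)\le1$, with equality exactly when the trivial representation is a direct summand. By Theorem \ref{T:cone}, each assertion of Theorem \ref{T:Nov} is thus equivalent to the following: $s_0$ is exceptional if and only if $c(s_0,\pi,\tau)=1$.

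For non-supercuspidal $\tau$, the first assertion is \cite[Theorem A]{Loe} together with \cite[Theorem 8.9]{LPSZ}; see \cite[Theorem 3.3]{Che21} for reducible $\tau$. So let $\tau$ be supercuspidal. After twisting, we may assume that $s_0=0$ and $\omega_\pi\omega_\tau=1$. Then $c(0,\pi,\tau)=1$ exactly when $\phi_\tau^\vee$ is a direct summand of $\phi_\pi$.

\begin{lm}\label{L:theta}
$\Hom_{\mathsf H}(\pi\ot(\one\boxtimes\tau),\C)\ne0$ if and only if $\phi_\tau^\vee$ is a direct summand of $\phi_\pi$.
\end{lm}

\begin{proof}
Let $\Omega$ be the Weil representation of $G\x{\rm GSO}_{2,2}$, normalized as in \cite{GT11b}, where ${\rm GSO}_{2,2}$ is a quotient of $\GL_2\x\GL_2$. We use the Schr\"odinger model $\cS((F^4\ot F^2)\x F^\x)$ attached to the Borel subgroup of the second factor $\GL_2$. Up to a positive character, $G$ and the first factor act linearly on $w\in F^4\ot F^2$, and scale $t\in F^\x$ by the inverse similitude. The group $Z_2$ of the second factor acts by $\psi(bt\,\mathsf q(w))$, where $\mathsf q$ is the natural quadratic form.

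Hence $\Omega_{Z_2,\psi}=\cS(\{w\mid\mathsf q(w)\ne0\})$. This set is homogeneous under $G\x\GL_2$, with stabilizer $\{(h,{}^th_2^{-1})\mid h\in\mathsf H\}$. The positive character is trivial on the stabilizer, because it is trivial on the pairs of scalars $(a,a^{-1})$. Frobenius reciprocity and $\omega_\pi\omega_\tau=1$ now give
\[
\Hom_{G\x\GL_2}(\Omega_{Z_2,\psi},\pi\boxtimes\tau^\vee)\cong\Hom_{\mathsf H}(\pi\ot(\one\boxtimes\tau),\C).
\]

Suppose that this space is non-zero. The big theta lift of $\pi$ has finite length, and it has a constituent with first factor $\tau^\vee$. Decomposing it by cuspidal support, we find a quotient $\tau^\vee\boxtimes\tau_2$, because $\tau$ is supercuspidal. Then $\phi_\pi=\phi_\tau^\vee\oplus\phi_{\tau_2}$ by \cite{GT11a}.

Conversely, suppose that $\phi_\pi=\phi_\tau^\vee\oplus\phi_{\tau_2}$. Then $\tau_2$ is generic by (P2), and the generic representation $\pi$ is the theta lift of $\tau^\vee\boxtimes\tau_2$ (\cite{GT11a}, \cite{GT11b}). So the left-hand side is non-zero.
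\end{proof}

By the lemma, an exceptional pole at $0$ forces $c(0,\pi,\tau)=1$. Conversely, let $\phi_\tau^\vee$ be a direct summand of $\phi_\pi$. We claim that
\begin{equation}\label{E:one}
\dim\Hom_{\mathsf H}(\pi\ot\tau\ot\cS(F^2),\C)\le1.
\end{equation}
The largest quotient of $\cS(F^2)$ with trivial central character is $|\cdot|^{1/2}\x|\cdot|^{-1/2}$ (\cite[\S3.2]{Loe}). By Frobenius reciprocity, the space in \eqref{E:one} therefore embeds into $\Hom_{\GL_2}(\pi_0\ot\tau,\C)$. Here $\pi_0$ denotes the coinvariants of $\pi$ under the centre of $N_2$.

The space $\pi_0$ is a representation of the mirabolic subgroup $\GL_2\ltimes F^2$ of $\GL_3$, and its Bernstein-Zelevinsky filtration (\cite[\S5]{BZ76}) has three layers.
\begin{itemize}
\item The bottom layer is $\text{c-Ind}_{Z_2}^{\GL_2}\psi$. It contributes one dimension.
\item The middle layer is induced from a representation on which $Z_2$ acts trivially. It contributes nothing, since $\tau$ is supercuspidal.
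\item The top layer is the Jacquet module of $\pi$ along $P_2$, twisted by $|\det|$. By (P1), it contributes only if $\phi_\pi|_{W_F}$ contains $\phi_\tau^\vee\ot\nu^{-1}$. This is impossible, because the complement of $\phi_\tau^\vee$ has determinant $\omega_\pi=\det\phi_\tau^\vee$.
\end{itemize}
This proves \eqref{E:one}.

The leading Laurent coefficient of Novodvorsky's integrals at $s=0$ is a non-zero element of the space in \eqref{E:one}. So is the product of $\Phi(0)$ with a non-zero functional from Lemma \ref{L:theta}. The two are proportional, so the leading coefficient vanishes when $\Phi(0)=0$. Hence $0$ is an exceptional pole, and Theorem \ref{T:Nov} is proved.\qed

\end{document}
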